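\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{^{\intercal}}
\DeclareMathOperator{\Ex}{\mathbf{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
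\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\calE}{\mathcal{E}}

\title{A Short Proof of Local Top Eigenvector Approximation\\
for Bounded Entry Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Menand and Waingarten~\cite{MW26} showed that the top eigenvector of a small
random principal submatrix of a symmetric $A\in[-1,1]^{n\times n}$ can be lifted,
one coordinate at a time, to a vector with Rayleigh quotient at least
$\lambda_{\max}(A)-\eps n$. We give a short proof of their theorem, for the same
algorithm. The proof does not partition the spectrum of $A$ and does not use any
earlier theorem on eigenvalue estimation or on norms of random submatrices. Its
only outside ingredient is the matrix Bernstein inequality.

The bounds also improve. When $\|A\|_2=O(\lambda_{\max}(A))$, each coordinate
costs $O(\log(1/\eps)/\eps^2)$ queries. For arbitrary $A$, the cost per
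coordinate falls from $\tilde O(1/\eps^{10/3})$ to $\tilde O(1/\eps^3)$, and the
preprocessing cost falls from $\tilde O(1/\eps^{20/3})$ to $\tilde O(1/\eps^6)$.
\end{abstract}

\section{Introduction}

Let $A$ be a symmetric $n\times n$ matrix with entries in $[-1,1]$, accessible
through entry queries. A random principal submatrix of dimension
$\tilde O(1/\eps^2)$ determines the eigenvalues of $A$ up to an additive
$\eps n$~\cite{BDDMR24,SW25}. Menand and Waingarten~\cite{MW26} proved that such
a submatrix also gives local access to an approximate top eigenvector. If $\bT$
is the rescaled sampling matrix and $(\bmu,\by)$ is the top eigenpair of the
sampled submatrix, their algorithm outputs the \emph{lift}
$\bx=A\bT\tp\by/\bmu$. A coordinate of $\bx$ depends only on $\bmu$, $\by$ and
the sampled entries in one row of $A$.

The algorithm is easy to state, but $\bx$ depends on the sample, and so
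concentration bounds for fixed vectors do not apply to it. The existing analyses
get around this by cutting the spectrum of $A$ into dyadic bands and tracking how
the sample mixes them. This paper is about the following question.
\begin{quote}
Can the lift be analyzed directly, without locating its mass in the spectrum
of $A$?
\end{quote}

\subsection{Our Contributions}

We show that it can, by working with a single ridge-regularized copy of $A$.

\begin{theorem}[Main Upper Bound; see also Theorem~\ref{thm:main}]\label{thm:intro}
Let $\eps\in(0,1)$. There is a local computation algorithm which, given query
access to a symmetric $A\in[-1,1]^{n\times n}$, provides access to a non-zero
$\bx\in\R^n$ such that
\[
\Pr\left[\frac{\langle\bx,A\bx\rangle}{\|\bx\|_2^2}
   \ge\lambda_{\max}(A)-\eps n\right]\ge0.99 .
\]
It makes $O(s^2)$ non-adaptive queries in preprocessing and $O(s)$ per
coordinate, where
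\begin{itemize}
\item $s=O(\log(2/\eps)/\eps^2)$ under the promise
      $\|A\|_2=O(\lambda_{\max}(A))$, and
\item $s=O(\log(2/\eps)/\eps^3)$ with no promise.
\end{itemize}
Its running time is $\poly(1/\eps)$, and it needs $\poly(1/\eps)\cdot\log n$
shared random bits.
\end{theorem}

The first item is Theorem~1 of~\cite{MW26}, with an explicit logarithmic factor.
The formal version of their theorem gives a sampling rate for each value of the
largest and smallest eigenvalues of $A$. Theorem~\ref{thm:main} recovers this
whole trade-off (Remark~\ref{rem:recover}), and lowers its worst-case exponent
from $10/3$ to $3$. The lower bound and the graph applications of~\cite{MW26}
are separate results, which we do not revisit.

\paragraph{Earlier Proofs.}
The proof in~\cite{MW26} starts from the eigenvalue theorem of Swartworth and
Woodruff~\cite{SW25}, a subspace embedding at every dyadic scale, and
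dimension-free forms of the submatrix norm bounds of~\cite{RV07,Tro08}. It then
proves six block estimates and two lemmas locating the mass of the lift, and uses
them to compare the numerator and denominator of the Rayleigh quotient with their
sampled counterparts.

Bhattacharjee, Musco and Rutkowski~\cite{BMR26} found the same algorithm
independently. They bound the residual $A\bx-\bmu\bx$, as we will. Their analysis
also relies on the eigenvalue theorem, the multi-scale embeddings, the submatrix
norm bound and a dyadic decomposition. It takes
$\tilde O(\log n/\eps^2)$ samples when $\|A\|_2=O(\lambda_{\max}(A))$ and
$\tilde O(\log n/\eps^4)$ in general, so it does not imply the theorem
of~\cite{MW26}. The proof below uses none of these four ingredients.

\paragraph{Additional Related Work.}
The lift is the Nystr\"om extension of an eigenvector~\cite{WS00}. Applying
matrix Bernstein to a ridge-regularized matrix is the standard method in ridge
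leverage score sampling~\cite{AM15,CMM17,MM17}, and our bound on the rows of that
matrix is a smooth form of the incoherence bound of~\cite{BDDMR24}. Removing the
diagonal and decoupling the rest by a random partition is a classical device for
random submatrices~\cite{BT87,RV07,Tro08}; decoupling also appears in Appendix~A
of~\cite{MW26}. What we add is the representation~\eqref{eq:rep} of the lift and
its use to bound a \emph{weighted} residual.

\subsection{Technical Overview}

Pad $\bT$ with zero rows so that it is an $n\times n$ diagonal matrix, and let
$\bDelta=\bT^2-I$ be the sampling noise. Take $\kappa$ to be a small constant
times $\lambda_{\max}(A)$, and set $W=|A|+\kappa I$ and $R=W^{-1}A$.

\paragraph{The Lift.}
The eigenvector equation for $\by$ says that $\bT\bx=\by$. It follows that
$\bmu\bx-A\bx=W\cdot R\bDelta\bx$, so we want the weighted residual
$R\bDelta\bx$ to be small.

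\paragraph{Analyzing the Lift.}
Expanding $\bx=W^{-1}W\bx$ gives
\begin{equation}\label{eq:rep}
\bx=R\,\Sigma\bx+\frac{\kappa}{\bmu}\,R\bT\,\by ,
\end{equation}
where $\Sigma$ is the orthogonal matrix with $|A|=A\Sigma$. However $\bx$ and
$\by$ depend on the sample, it is therefore enough to bound the effect of
sampling on the two matrices $R$ and $R\bT$, in operator norm. Both have bounded
norm and short rows. Matrix Bernstein handles $R$ at once, and handles $R\bT$
after decoupling.

\paragraph{Negative Eigenvalues.}
A weighted residual of relative size $\theta$ costs
$O(\theta\lambda_{\max}(A)+\theta^2\|A\|_2)$ in the Rayleigh quotient. Large
negative eigenvalues thus enter only at second order and need no separate
treatment. The resulting exponent $3$ is the one that arises in the rank-two
example in Appendix~B of~\cite{MW26}. We do not settle their question of whether
exponent $2$ is possible for every matrix.

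\section{Preliminaries}

\subsection{Local Computation Algorithms}

A local computation algorithm~\cite{RTVX11} receives an index $i\in[n]$, query
access to $A$, and a random string shared by all indices. It returns a number
$\bx_i$, and its guarantee concerns the vector $\bx$ of all $n$ answers. Work
that does not depend on $i$ is called preprocessing. As in~\cite{MW26}, time is
measured in the word RAM model, and rounding errors in computing eigenvectors of
the small sampled matrix are ignored.

\subsection{Randomized Linear Algebra}

Random objects are in bold, logarithms are natural, and $\lesssim$ hides an
absolute constant. From now on $\|\cdot\|$ is the Euclidean or operator norm,
$\|\cdot\|_F$ is the Frobenius norm, and $\|\cdot\|_{\mathrm{row}}$ is the
largest Euclidean norm of a row. We write $\lambda=\lambda_{\max}(A)$, so that
$\lambda\le\|A\|\le n$. The matrices $|A|$ and $\Sigma$ are obtained by replacing
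each eigenvalue of $A$ with its absolute value and its sign, respectively, where
the sign of $0$ is $1$.

For $q\in(0,1]$, let $\bdelta_1,\dots,\bdelta_n$ be independent Bernoulli
variables of mean $q$. Index $i$ is \emph{sampled} if $\bdelta_i=1$, and $\bt$ is
the number of sampled indices. Put
\[
\bT=\mathrm{diag}(\bdelta_i/\sqrt q),\qquad
\bDelta=\bT^2-I=\mathrm{diag}(\bdelta_i/q-1).
\]
The diagonal entries of $\bDelta$ are independent and have mean zero. Their
magnitudes and variances are at most $1/q$.

We use the intrinsic-dimension form of the matrix Bernstein inequality, due to
Hsu, Kakade and Zhang.

\begin{theorem}[Matrix Bernstein~\cite{HKZ12}]\label{thm:bernstein}
Let $\bX_1,\dots,\bX_n$ be independent, mean-zero symmetric matrices with
$\|\bX_i\|\le b$. Suppose $V=\sum_i\Ex[\bX_i^2]$ satisfies $\|V\|\le v$ and
$\Tr V\le vk$, where $k\ge2$. Then\footnote{Theorem~4 in the arXiv version
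of~\cite{HKZ12}, applied to $\bX_i$ and to $-\bX_i$, says that the norm exceeds
$\sqrt{2vh}+bh/3$ with probability at most $2kh/(e^h-h-1)$. This is at most
$2ke^{-h/2}$ for $h\ge2.6$. Integrating over $h\ge2\log(2k)$ gives the form
stated here.}
\[
\Ex\Big\|\sum_i\bX_i\Big\|\lesssim\sqrt{v\log k}+b\log k .
\]
\end{theorem}

\section{The Local Computation Algorithm}

The algorithm is that of~\cite{MW26}. Their sampling matrix omits the zero rows
of $\bT$, which affects neither the non-zero eigenvalues of the sampled matrix
nor the lifts of the corresponding eigenvectors.

\begin{framed}
\noindent\textbf{Preprocessing Phase.} Draw $\bT$ from the shared randomness.
Read the $\bt^2$ entries of $A$ whose row and column are both sampled. Compute
the largest eigenvalue $\bmu$ of $\bT A\bT$ and a unit eigenvector $\by$ for it.

\medskip
\noindent\textbf{Query Phase.} Given $i$, read the $\bt$ sampled entries of row
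$i$, and return the $i$-th coordinate of $\bx=A\bT\by/\bmu$.
\end{framed}

Two conventions make the output well defined and non-zero in all cases. If $q=1$,
we return the exact top eigenvector $\by$, which equals the lift when $\bmu\ne0$.
If $q<1$ and $\bmu\le0$, we return the basis vector $e_1$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let
$A\in[-1,1]^{n\times n}$ be symmetric with $\lambda=\lambda_{\max}(A)>0$, and let
$\eps>0$. Suppose that $q=1$ or
\begin{equation}\label{eq:q}
q\ \ge\ C\log\Big(\frac{2n}{\lambda}\Big)\cdot
\max\left\{\frac1{\eps^2n},\ \frac{\|A\|}{\eps\lambda^2}\right\}.
\end{equation}
Then $\langle\bx,A\bx\rangle/\|\bx\|^2\ge\lambda-\eps n$ with probability at
least $0.997$.
\end{theorem}

\begin{remark}[Recovering the rate of~\cite{MW26}]\label{rem:recover}
Let $\lambda_{\min}$ be the magnitude of the most negative eigenvalue of $A$, or
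$0$ if there is none. The rate in~\cite{MW26} is
$\max\{q_1,q_2\}\cdot\polylog(1/\eps)$, where
\[
q_1=\frac1{\eps^2n},\qquad
q_2=\frac{n^{1/3}\lambda_{\min}^{4/3}}{\eps^{2/3}\lambda^{8/3}},
\]
under the standing assumption that $\lambda$ is at least a large constant times
$\eps n$. Already for $\lambda\ge\eps n/2$, we have
$\log(2n/\lambda)\le\log(4/\eps)$ and
\[
\frac{\|A\|}{\eps\lambda^2}
=\max\left\{\frac1{\eps\lambda},\frac{\lambda_{\min}}{\eps\lambda^2}\right\}
\le\max\big\{2q_1,\ q_1^{1/4}q_2^{3/4}\big\}\le2\max\{q_1,q_2\}.
\]
So their rate satisfies~\eqref{eq:q}. For small $\lambda$, they replace the lift
with a random vector. The vector $e_1$ serves the same purpose: if
$\lambda<\eps n/2$ and $\eps n\ge2$, its Rayleigh quotient is
$A_{11}\ge-1\ge\lambda-\eps n$. If $\eps n<2$, all of $A$ can be read with
$4/\eps^2$ queries.
\end{remark}

\section{Analysis of the Algorithm}

\subsection{Theorem~\ref{thm:main} assuming
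Lemmas~\ref{lem:event}, \ref{lem:value} and~\ref{lem:lift}}

The analysis has one parameter, $\kappa\in(0,n/4]$, which the algorithm does not
use. Define
\[
W=|A|+\kappa I,\qquad R=W^{-1}A,\qquad \rho=\frac{\sqrt n}{\kappa},\qquad
\eta=\rho\sqrt{\frac{\log(n\rho^2)}{q}},\qquad
\bM=\begin{pmatrix}\bT\\ \eta^{-1}R\bDelta\end{pmatrix}.
\]
The $2n\times n$ matrix $\bM$ records the two things we need to know about a
vector: its sampled length and its weighted sampling error. Note that
$n\rho^2\ge16$, and hence $\rho^2/q\le\eta^2$.

The matrices $A,W,R,\Sigma$ are symmetric and commute. Since
$\|W^{-1}\|\le1/\kappa$ and the columns of $A$ have norm at most $\sqrt n$,
\begin{equation}\label{eq:R}
\|R\|\le1,\qquad \|R\|_{\mathrm{row}}\le\rho .
\end{equation}
Expanding $W^{-1}W$ gives the identity
\begin{equation}\label{eq:I}
I=R\Sigma+\kappa W^{-1}.
\end{equation}

\begin{definition}[The Event]
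Fix a unit vector $u$ with $Au=\lambda u$. For $K\ge1$, let $\calE$ be the event
that
\[
\|\bM R\|\le K,\qquad \|\bM R\bT\|\le K,\qquad
\|\bT A\bDelta u\|\le K\eta\kappa .
\]
\end{definition}

\begin{lemma}\label{lem:event}
There is an absolute constant $K\ge1$ such that $\Pr[\calE]\ge0.997$ whenever
$\eta\le1$.
\end{lemma}

Fix this $K$, which does not depend on $\kappa$, and put $\theta=2K\eta$. The
other two lemmas are deterministic.

\begin{lemma}\label{lem:value}
If $\calE$ holds, $\lambda\ge4\kappa$ and $\theta\le1/2$, then
$\bmu\ge\lambda-\theta\kappa$.
\end{lemma}

\begin{lemma}\label{lem:lift}
If $\calE$ holds and $\bmu\ge2K\kappa$, then
\[
\frac{\langle\bx,A\bx\rangle}{\|\bx\|^2}
\ge(1-\theta)\bmu-\theta\kappa-\theta^2\|W\| .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $q=1$, the output is exact. If $\|A\|<\eps n/2$, every non-zero vector meets
the guarantee. So assume~\eqref{eq:q} and $\|A\|\ge\eps n/2$, and take
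$\kappa=\lambda/(4K)$. For $C$ large enough in terms of $K$,
\[
\theta^2=\frac{128K^4\,n\log(4Kn/\lambda)}{q\lambda^2}
\le\frac1{16}\min\left\{\frac{\eps^2n^2}{\lambda^2},\
\frac{\eps n}{\|A\|}\right\}.
\]
In particular $\eta\le\theta\le1/2$, so $\calE$ holds with probability at least
$0.997$. On this event, Lemma~\ref{lem:value} gives
$\bmu\ge\lambda-\theta\kappa\ge\lambda/2=2K\kappa$, and so Lemma~\ref{lem:lift}
applies. Since $\kappa\le\lambda/4$ and $\|W\|\le2\|A\|$,
\[
\frac{\langle\bx,A\bx\rangle}{\|\bx\|^2}
\ge(1-\theta)(\lambda-\theta\kappa)-\theta\kappa-\theta^2\|W\|
\ge\lambda-2\theta\lambda-2\theta^2\|A\|\ge\lambda-\eps n.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:event}}

By Markov's inequality and a union bound, it suffices to prove that
$\Ex\|\bM R\|\lesssim1$, $\Ex\|\bM R\bT\|\lesssim1$ and
$\Ex\|\bT A\bDelta u\|\lesssim\eta\kappa$. For an $n\times n$ matrix $Y$, let
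\[
\nu(Y)=\max\{\|Y\|,\ \|Y\|_{\mathrm{row}}/\rho\}.
\]

\begin{claim}\label{cl:fixed}
Every fixed $Y$ satisfies $\Ex\|\bM Y\|\lesssim\nu(Y)$.
\end{claim}

\begin{proof}
By scaling, assume $\nu(Y)=1$. By~\eqref{eq:R}, the $n\times2n$ matrix
$Z=[\,R\mid Y\,]/\sqrt2$ has $\|Z\|\le1$, and its rows $z_i$ have norm at most
$\rho$. In the sum $Z\tp\bDelta Z=\sum_i\bDelta_{ii}z_iz_i\tp$, each term has
norm at most $\rho^2/q$, and the variance satisfies
$V\preceq(\rho^2/q)Z\tp Z$, where $\Tr(Z\tp Z)\le n\rho^2$.
Theorem~\ref{thm:bernstein} with $b=v=\rho^2/q$ and $k=n\rho^2$ gives
\[
\Ex\|Z\tp\bDelta Z\|\lesssim\eta+\eta^2\le2\eta .
\]
Both $R\bDelta Y$ and $Y\tp\bDelta Y$ are blocks of $2Z\tp\bDelta Z$. Hence
$\Ex\|R\bDelta Y\|\lesssim\eta$ and
$\Ex\|\bT Y\|^2\le1+\Ex\|Y\tp\bDelta Y\|\lesssim1$, which bounds both blocks of
$\bM Y$.
\end{proof}

\paragraph{The First Bound.}
We have $\nu(R)\le1$ by~\eqref{eq:R}, so Claim~\ref{cl:fixed} gives
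$\Ex\|\bT R\|\le\Ex\|\bM R\|\lesssim1$.

\paragraph{The Second Bound.}
Applying~\eqref{eq:I} to the column $a_i=Ae_i$ gives
$\kappa Re_i=a_i-R\Sigma a_i$. The entries of $a_i$ lie in $[-1,1]$, so
\[
\|\bT Re_i\|\le\frac{\|\bT\|_F+\sqrt n\,\|\bT R\|}{\kappa}
\qquad\text{and}\qquad
|R_{ii}|\le\frac{1+\rho\sqrt n}{\kappa}\le2\rho^2 .
\]
The vectors $\bT Re_i$ are the rows of $R\bT$, and therefore
$\nu(R\bT)\le\|\bT\|_F/\sqrt n+\|\bT R\|$. As $\Ex\|\bT\|_F^2=n$, we obtain
$\Ex\nu(R\bT)\lesssim1$.

Let $D$ be the diagonal part of $R$, so that
$\|\bT D\bT\|\le2\rho^2/q\le2\eta^2$. Comparing diagonal entries shows that
$\bDelta D\bT=(1-q)\,\bT\cdot\bT D\bT$. Hence
\[
\Ex\|\bM D\bT\|\le2\eta^2+2\eta\Ex\|R\bT\|\lesssim1 .
\]

For the off-diagonal part, let $\bPi$ be a diagonal matrix of independent uniform
$\{0,1\}$ entries, independent of $\bT$. Then $R-D=4\Ex[\bPi R(I-\bPi)]$, and
Jensen's inequality gives
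\[
\Ex\|\bM(R-D)\bT\|\le4\Ex\|\bM\bY\|,\qquad\text{where }\
\bY=\bPi\,R\bT\,(I-\bPi).
\]
Condition on $\bPi$ and on the $\bdelta_j$ with $\bPi_{jj}=0$. This fixes $\bY$.
The product $\bM\bY$ uses only the columns $i$ of $\bM$ with $\bPi_{ii}=1$.
Column $i$ of $\bM$ is a function of $\bdelta_i$ alone, so the conditioning does
not change the joint distribution of these columns. By Claim~\ref{cl:fixed}, the
conditional expectation of $\|\bM\bY\|$ is $O(\nu(\bY))$. Moreover
$\nu(\bY)\le\nu(R\bT)$, because $\bY$ is $R\bT$ with some rows and columns set to
zero. Thus $\Ex\|\bM\bY\|\lesssim\Ex\nu(R\bT)\lesssim1$. Adding the diagonal part
gives $\Ex\|\bM R\bT\|\lesssim1$.

\paragraph{The Third Bound.}
Since the $\bDelta_{jj}$ are independent and have mean zero,
\[
\Ex\big[(\bT A\bDelta u)_i^2\big]
=\Ex\Big[\Big(\sum_jA_{ij}\bDelta_{jj}u_j\Big)^2\ \Big|\ \bdelta_i=1\Big]
\le\frac{u_i^2}{q^2}+\sum_{j\ne i}\frac{u_j^2}{q}.
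\]
The assumption $\eta\le1$ implies $q\ge\rho^2\ge1/n$. Summing over $i$ yields
\[
\Ex\|\bT A\bDelta u\|^2\le\frac1{q^2}+\frac nq\le\frac{2n}{q}
\le2\eta^2\kappa^2,
\]
which completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:value}}

We use $\bT u$ as a test vector. We have $Ru=\frac{\lambda}{\lambda+\kappa}u$
with $\frac{\lambda}{\lambda+\kappa}\ge\frac45$, and so
\[
\big|\|\bT u\|^2-1\big|=|\langle u,\bDelta u\rangle|
\le2\|R\bDelta R\|\le2\eta\|\bM R\|\le\theta\le\tfrac12 .
\]
In particular $\|\bT u\|\ge1/2$. Next,
$(\bT A\bT)\bT u=\bT A(I+\bDelta)u=\lambda\bT u+\bT A\bDelta u$. Taking the inner
product with $\bT u$ and applying Cauchy--Schwarz gives
\[
\bmu\ge\lambda-\frac{\|\bT A\bDelta u\|}{\|\bT u\|}
\ge\lambda-2K\eta\kappa=\lambda-\theta\kappa ,
\]
as claimed. \qed

\subsection{Proof of Lemma~\ref{lem:lift}}

We have $\bT\bx=\bT A\bT\by/\bmu=\by$. Thus $\bx\ne0$ and
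$\bmu\bx=A\bT^2\bx=A\bx+A\bDelta\bx$, that is,
\begin{equation}\label{eq:res}
\bmu\bx-A\bx=W\br,\qquad\text{where }\ \br=R\bDelta\bx .
\end{equation}
Applying~\eqref{eq:I} to $\bx=A\bT\by/\bmu$ gives the
representation~\eqref{eq:rep}, namely
$\bx=R\Sigma\bx+(\kappa/\bmu)R\bT\by$. Therefore
\[
\|\bM\bx\|\le\|\bM R\|\,\|\bx\|+\frac{\kappa}{\bmu}\|\bM R\bT\|
\le K\|\bx\|+\frac12 .
\]
On the other hand $\|\bM\bx\|\ge\|\bT\bx\|=1$, so the last term is at most
$\|\bM\bx\|/2$. It follows that $\|\bM\bx\|\le2K\|\bx\|$. The lower block of
$\bM\bx$ is $\br/\eta$, and hence $\|\br\|\le\theta\|\bx\|$.

It remains to use~\eqref{eq:res} twice. First, as $|A|\bx$ and $A\bx$ have the
same norm,
\[
\|W\bx\|\le\kappa\|\bx\|+\|A\bx\|=\kappa\|\bx\|+\|\bmu\bx-W\br\|
\le(\kappa+\bmu+\theta\|W\|)\,\|\bx\| .
\]
Second, as $W$ is symmetric,
\[
\bmu\|\bx\|^2-\langle\bx,A\bx\rangle=\langle W\bx,\br\rangle
\le\theta\,(\kappa+\bmu+\theta\|W\|)\,\|\bx\|^2 .
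\]
Dividing by $\|\bx\|^2$ proves the lemma. \qed

\subsection{Setting the Parameters: Proof of Theorem~\ref{thm:intro}}

Run the algorithm with $q=\min\{1,s/n\}$, where $s$ is as in the theorem with a
large enough constant. As before, we may assume that $q<1$ and
$\|A\|\ge\eps n/2$. The first of these implies $\eps n\ge2$.

\paragraph{Correctness Guarantees.}
Suppose $\|A\|\le B\lambda$ for a constant $B$. Then $\lambda\ge\eps n/(2B)$, so
$\log(2n/\lambda)\le\log(4B/\eps)$ and
$\|A\|/(\eps\lambda^2)\le2B^2/(\eps^2n)$. Hence $s=O(\log(2/\eps)/\eps^2)$
suffices for~\eqref{eq:q}.

With no promise, take $s=O(\log(2/\eps)/\eps^3)$, and return $e_1$ in place of
the lift whenever $\bmu<\eps n/4$. There are two cases.
\begin{itemize}
\item If $\lambda\ge\eps n/2$, then~\eqref{eq:q} holds because $\|A\|\le n$. On
$\calE$, the proof of Theorem~\ref{thm:main} shows that
$\bmu\ge\lambda/2\ge\eps n/4$, so the lift is returned and meets the guarantee.
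\item If $\lambda<\eps n/2$, a Rayleigh quotient of at least $-\eps n/2$ is
enough, and $e_1$ achieves this. For the lift, take $\kappa=\eps n/(8K)$, so that
$\theta^2\le\eps/4$ by the choice of $s$. The lift is returned only when
$\bmu\ge2K\kappa$. On $\calE$, Lemma~\ref{lem:lift} then bounds its Rayleigh
quotient from below by $-\theta^2\|W\|\ge-\eps n/2$.
\end{itemize}
In every case the failure probability is at most $0.003$.

\paragraph{Query Complexity.}
The algorithm reads $\bt^2$ entries in preprocessing and $\bt$ per coordinate, at
positions that do not depend on $A$. By Markov's inequality, $\bt>1000s$ with
probability at most $0.001$, and in that case we return $e_1$ without making any
queries. To generate the sample, draw $\bt$ and then $\bt$ distinct uniform
indices. With this cap on $\bt$, and up to total variation error $0.001$, this
takes $\poly(s)$ time and $\poly(s)\cdot\log n$ random bits. The remaining
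computation is on a $\bt\times\bt$ matrix and takes $\poly(s)$ time. The total
failure probability is below $0.01$. \qed

\end{document}
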